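\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\title{Minimum degree conditions for transversal cycle factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph whose vertex set is split into parts $V_1,\dots,V_k$ of size $n$, arranged around a cycle, and let $\delta_i$ be the minimum degree of the bipartite graph between $V_i$ and $V_{i+1}$. Which conditions on the $\delta_i$ ensure that $G$ can be tiled by $k$-cycles, each meeting every part? We prove that for $k\geq4$ and $n$ large it suffices that $\delta_i\geq\frac{k+1}{2k}n$ for every $i$, which is best possible. This settles a conjecture of H\"aggkvist and Fischer for large $n$. We also prove a conjecture of Ergemlidze and Molla: if every $\delta_i$ is at least $n/2$, then it is asymptotically enough for their average to reach the same threshold.
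\end{abstract}

\noindent{\small\textbf{Keywords:} extremal graph theory, cycle factors, multipartite graphs, minimum degree}

\section{Introduction}
A classical consequence of Hall's theorem is that a bipartite graph with parts of size $n$ and minimum degree at least $n/2$ has a perfect matching, and no smaller bound will do. The corresponding problems for three or more parts are much harder. In this paper we study the one in which the parts are arranged around a cycle, and perfect matchings are replaced by tilings with cycles.

\begin{definition}[$(k,n)$-graphs, factors]
For $k\geq3$, a $(k,n)$-graph is a graph $G$ with parts $V_i$, $i\in\mathbb Z_k$, of size $n$, in which every edge joins consecutive parts. Set $\delta_i(G):=\delta(G[V_i,V_{i+1}])$ and $\delta^*(G):=\min_i\delta_i(G)$. A transversal cycle is a cycle with one vertex in each part, and a factor is a set of $n$ vertex-disjoint transversal cycles.
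\end{definition}

Johansson~\cite{J} proved that $\delta^*(G)\geq 2n/3+\sqrt n$ forces a factor when $k=3$. He also recorded a conjecture of H\"aggkvist: for every $k\geq3$, a $(k,n)$-graph with
\[
\delta^*(G)\geq\left(1+\frac1k\right)\frac n2+1
\]
has a factor. A similar conjecture was made by Fischer~\cite{F}. For $k=3$ and $n$ large, Magyar and Martin~\cite{MM} showed that $\delta^*(G)\geq2n/3$ suffices, apart from one exceptional graph in which equality holds. The extension of their theorem to cliques was proved asymptotically by Lo and Markstr\"om~\cite{LM} and exactly by Keevash and Mycroft~\cite{KM}.

For longer cycles, the strongest result we are aware of is due to Ergemlidze and Molla~\cite{EM}, who proved H\"aggkvist's conjecture with an error term $\varepsilon n$. They further conjectured that the $\delta_i(G)$ may be allowed to differ, with the threshold imposed on their average, and they proved this for $k=3$.

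One step of our proof resembles an idea of Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}, who studied rainbow triangles in three graphs with different minimum degrees. If an edge cannot be completed to a rainbow triangle, then two neighbourhoods are disjoint. When the degrees are large, this leaves so little room that two vertices with one common neighbour must have many, and this overlap can be passed from vertex to vertex until it dictates the global structure. Similar reasoning applies to the two ends of a path. A simple pigeonhole argument gives the following.

\begin{proposition}\label{prop:easy}
Let $G$ be a $(k,n)$-graph with $\delta^*(G)\geq n/2$ and $\delta_{k-1}(G)+\delta_k(G)\geq3n/2$. Then $G$ has a factor.
\end{proposition}
\begin{proof}
Perfect matchings between consecutive parts give $n$ disjoint paths through $V_1,\dots,V_{k-1}$. By the pigeonhole principle, each path is closed to a cycle by at least $n/2$ vertices of $V_k$, and each vertex of $V_k$ closes at least $n/2$ paths. Now apply Hall's theorem once more.
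\end{proof}

\noindent Our main result determines the exact threshold. Together with~\cite{MM}, it shows that H\"aggkvist's conjecture holds for every $k\geq3$ once $n$ is large.

\begin{theorem}\label{thm:exact}
For every $k\geq4$ there is $n_0$ such that every $(k,n)$-graph $G$ with $n\geq n_0$ and $\delta^*(G)\geq\frac{k+1}{2k}n$ has a factor.
\end{theorem}

\noindent Our second result proves the conjecture of Ergemlidze and Molla.

\begin{theorem}\label{thm:average}
For every $k\geq3$ and $\varepsilon>0$ there is $n_0$ such that every $(k,n)$-graph $G$ with $n\geq n_0$, $\delta^*(G)\geq n/2$ and $\sum_i\delta_i(G)\geq\left(\frac{k+1}{2}+\varepsilon\right)n$ has a factor.
\end{theorem}

\noindent The condition $\delta^*(G)\geq n/2$ is needed to ensure perfect matchings between consecutive parts. The other bounds are tight by the following known construction (see~\cite{EM}).

\begin{construction}\label{con:twist}
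Let $n\geq2k$ and $d:=\lfloor\frac{k-1}{2k}n\rfloor+1$. Choose pairwise disjoint $d$-sets $X_t\subseteq V_t$ for $t\in\mathbb Z_{2k}$, so that each part contains two of them. Include all edges between consecutive parts, except those between $X_t$ and $X_{t+k+1}$ for $t\in\mathbb Z_{2k}$.
\end{construction}

\noindent Here $\delta^*=n-d=\lceil\frac{k+1}{2k}n\rceil-1$. A path inside $\bigcup_tX_t$ that starts in $X_t$ and goes once around the parts arrives in $X_{t+k}$. Thus every transversal cycle has at most $k-1$ vertices in $\bigcup_t X_t$. Since $2kd>(k-1)n$, there is no factor.

After fixing notation we give the proofs in Section~\ref{sec:proofs}. Some remaining questions are discussed in Section~\ref{sec:end}.

\subsection{Notation}
Indices of parts are read modulo $k$. We set $D:=\frac{k-1}{2k}$, so that $1-D=\frac{k+1}{2k}$ and $1-2D=\frac1k$. We write $e(A,B)$ for the number of edges between $A$ and $B$. A vertex set is \emph{balanced} if it meets all parts equally.

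A \emph{segment} is a set $S=\{p,p+1,\dots,q\}$ of between $1$ and $k-1$ cyclically consecutive indices. An \emph{$S$-path} is a path $v_p\dots v_q$ with $v_i\in V_i$, and it is \emph{long} if $|S|=k-1$. Given a real function $f$ on the vertices, the \emph{weight} of a path or cycle is the sum of $f$ over its vertices.

A \emph{fractional factor} assigns non-negative numbers to the transversal cycles with total exactly $1$ at every vertex. A \emph{fractional matching} assigns non-negative numbers to the edges with total at most $1$ at every vertex.

Asymptotic notation refers to a sequence of graphs with $k$ fixed and $n\to\infty$, and is uniform over the vertices involved. We write $A\approx B$ if $|A\triangle B|=o(n)$.

\section{Minimum degree conditions for factors}\label{sec:proofs}
\subsection{Proof strategy}
Like Ergemlidze and Molla~\cite{EM}, we combine linear programming duality with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The new ingredients are the three theorems below, proved in Sections~\ref{sec:frac}, \ref{sec:stab} and~\ref{sec:ext}. The first is an exact fractional form of Theorem~\ref{thm:average}.

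\begin{theorem}\label{thm:frac}
Every $(k,n)$-graph $G$ with $\delta^*(G)\geq n/2$ and $\sum_i\delta_i(G)\geq\frac{k+1}{2}n$ has a fractional factor.
\end{theorem}

\noindent For Theorem~\ref{thm:exact} we must also understand graphs just below the threshold. There are two possible obstructions.

\begin{definition}[Barriers]
A sequence of $(k,n)$-graphs has a \emph{twisted barrier} if there are pairwise disjoint sets $X_t\subseteq V_t$, $t\in\mathbb Z_{2k}$, with $|X_t|=Dn+o(n)$ and $e(X_t,X_{t+k+1})=o(n^2)$.

It has an \emph{odd barrier} if $k$ is odd, there are sets $S_j\subseteq V_j$, $j\in\mathbb Z_k$, with $|S_j|=Dn+o(n)$ and $e(S_j,S_{j+1})=o(n^2)$, and for some constant $c>0$ there is a matching avoiding $\bigcup_jS_j$ with at least $(\frac1k+c)n$ edges between each two consecutive parts. Allowing this matching to be fractional defines a \emph{fractional odd barrier}.
\end{definition}

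\begin{theorem}\label{thm:stab}
Let $k\geq4$. Every sequence of $(k,n)$-graphs with $\delta^*\geq(1-D-o(1))n$ and without fractional factors has a subsequence with a twisted barrier or a fractional odd barrier.
\end{theorem}

\begin{theorem}\label{thm:ext}
Let $k\geq4$. If a sequence of $(k,n)$-graphs with $\delta^*\geq(1-D)n$ has a twisted barrier or an odd barrier, then all but finitely many of its members have a factor.
\end{theorem}

\noindent To pass from fractional factors to factors we use two standard lemmas (compare~\cite{EM,LM}).

\begin{lemma}\label{lem:abs}
Given $k\geq3$ and $\zeta,\eta>0$, there is $\xi>0$ such that the following holds for large $n$. Let $G$ be a $(k,n)$-graph with $\delta^*(G)\geq(\frac12+\zeta)n$, and if $k=3$ assume also that $\sum_i\delta_i(G)\geq(2+\zeta)n$. Then there is a balanced set $A$ with $|A|\leq\eta n$ such that $G[A\cup W]$ has a factor for every balanced set $W$ disjoint from $A$ with $|W|\leq k\xi n$.
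\end{lemma}
\begin{proof}
Say that a long path \emph{links} $v,v'\in V_j$ if it forms a transversal cycle with each of them. We claim that at least $cn^{k-1}$ paths do so, where $c=c(k,\zeta)>0$. The vertices $v,v'$ have at least $2\zeta n$ common neighbours in each of $V_{j-1}$ and $V_{j+1}$. If $k\geq4$, choose the two ends among these and the inner vertices greedily; the last inner vertex has at least $2\zeta n$ options. If $k=3$, the larger of the two common neighbourhoods has size at least $\delta_{j-1}+\delta_j-n\geq n-\delta_{j+1}+\zeta n$. So each vertex of the smaller one has at least $\zeta n$ neighbours in it. This proves the claim. Taking $v=v'$ shows that there are at least $cn^k$ transversal cycles.

Let $v_j\in V_j$ for each $j$. An \emph{absorber} for $\{v_1,\dots,v_k\}$ consists of a transversal cycle $u_1\dots u_k$ and paths linking $u_j$ and $v_j$ for each $j$, all disjoint from each other and from the $v_j$. Its $k^2$ vertices can be tiled both with and without the $v_j$. Among the $n^{k^2}$ tuples of the right shape, a proportion at least $c':=c^{k+1}/2$ are absorbers for any given set.

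Let $\theta:=\min\{\eta/k^2,c'/(8k^4)\}$ and choose $N:=\lfloor\theta n\rfloor$ tuples independently at random. By the inequalities of Chernoff and Markov, with positive probability every set $\{v_1,\dots,v_k\}$ has at least $c'N/2$ chosen absorbers, and at most $c'N/8$ pairs of chosen tuples intersect. Discard all tuples in such pairs, and all tuples that absorb no set. Let $A$ be the union of the rest. Every set retains at least $c'N/4$ disjoint absorbers, so $\xi:=c'\theta/5$ works.
\end{proof}

\begin{lemma}\label{lem:reg}
Given $k\geq3$ and $\eta,\xi>0$, every $(k,n)$-graph $G$ with $n$ large has a \emph{reduced graph} $R$ with the following properties. It is a $(k,m)$-graph with $m\geq1/\eta$, whose vertices are disjoint equal-sized subsets (clusters) of the corresponding parts of $G$, and:
\begin{enumerate}[(i)]
\item $\delta_i(R)/m\geq\delta_i(G)/n-\eta$ for all $i$;
\item the clusters cover all but $\eta n$ vertices, and all but $\eta n^2$ edges of $G$ join clusters adjacent in $R$;
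\item if $R$ has a fractional factor, then disjoint transversal cycles cover all but $\xi n$ vertices of each part of $G$;
\item if $R$ has a fractional matching with total $w_im$ between its parts $i$ and $i+1$ for each $i$, then the clusters it meets contain a matching of $G$ with at least $(w_i-\eta)n$ edges between $V_i$ and $V_{i+1}$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\varepsilon'\ll\beta\ll\eta,\xi,1/k$. Apply the degree form of Szemer\'edi's regularity lemma~\cite{KS}, refining the given partition, with regularity parameter $\varepsilon'$ and density threshold $\beta$. Discard a few clusters so that all parts have equally many, and join two clusters if they form a regular pair of density more than $\beta$. This gives (i) and (ii).

Let $L$ be the size of a cluster. For each cycle of $R$ with value $x$ in a fractional factor, greedily choose $\lfloor(1-\beta)xL\rfloor$ new disjoint transversal cycles through its clusters. Every cluster always has at least $\beta L$ unused vertices, so regularity provides the next cycle. This gives (iii), and the same argument with edges gives (iv).
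\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose there is a sequence of counterexamples $G$ with $n\to\infty$. Let $\eta\to0$ slowly enough that both lemmas apply. Take $A$ and $\xi$ from Lemma~\ref{lem:abs} with $\zeta=1/(2k)$, and let $R$ be a reduced graph of $G-A$. A fractional factor in $R$ would yield a factor in $G$, by (iii) and the choice of $A$. So $R$ has none. By (i) and Theorem~\ref{thm:stab}, a subsequence of the graphs $R$ has a twisted barrier or a fractional odd barrier. By (ii) and (iv), the corresponding graphs $G$ have a twisted barrier or an odd barrier. This contradicts Theorem~\ref{thm:ext}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Set $x_i:=\delta_i(G)/n-\frac12$ and $\zeta:=\varepsilon/(2k)$, so that $x_i\geq0$ and $\sum_ix_i\geq\frac12+\varepsilon$. While there are at least four parts and some $x_i<\zeta$, contract a perfect matching between $V_i$ and $V_{i+1}$, and delete the other edges between these parts. This removes $x_i$ from the list and leaves the other values unchanged. A factor of the new graph gives a factor of the old one.

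When we stop, $\sum_ix_i\geq\frac12+\frac\varepsilon2+\zeta$. If some $x_i<\zeta$ remains, then there are three parts and the other two values sum to at least $\frac12$, so Proposition~\ref{prop:easy} applies. Otherwise apply Lemma~\ref{lem:abs} with $\eta=\zeta/(10k)$, and let $R$ be a reduced graph of $G-A$. Passing to $R$ lowers each $x_i$ by at most $2\eta$, so $R$ has a fractional factor by Theorem~\ref{thm:frac}. By (iii) and the choice of $A$, the graph $G$ has a factor.
\end{proof}

\subsection{Proof of the fractional theorem}\label{sec:frac}
If there is no fractional factor, Farkas' lemma gives a function $f$ on the vertices with negative sum such that every transversal cycle has non-negative weight. Subtracting from $f$ its mean on each part, we may assume that
\begin{equation}\label{eq:farkas}
f\text{ has mean $0$ on each part, and every transversal cycle has positive weight.}
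\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Suppose that $f$ satisfies~\eqref{eq:farkas}. Choose numbers $d_i$ with $1-\delta_i(G)/n\leq d_i\leq\frac12$ and $\sum_id_i=\frac{k-1}2$, and set $y_j:=1-d_{j-1}-d_j$. Then $0\leq y_j\leq\frac12$ and $\sum_jy_j=1$. For a segment $S=\{p,\dots,q\}$, write $y(S):=\sum_{j\in S}y_j$ and define the \emph{closing cost}
\[
c(S):=\max_{u\in V_{p-1},\ w\in V_{q+1}}\ \min\{\text{weight of }P:\ P\text{ is an $S$-path from a neighbour of $u$ to one of $w$}\},
\]
where $\min\emptyset=\infty$. If $y_j>0$, then $c(\{j\})$ is finite by the pigeonhole principle. Hence
\[
\rho:=\min\left\{\frac{c(S)}{1-y(S)}:\ 0<y(S)<1\right\}
\]
is finite. Let $S^*$ attain this minimum, and let $T$ be the complementary segment. Then $y(T)<1$ and $c(S^*)=\rho\,y(T)$. We shall find a $T$-path of weight at most $-\rho\,y(T)$. Closing it with an $S^*$-path of weight at most $c(S^*)$ will contradict~\eqref{eq:farkas}.

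We maintain a partition of $T$ into segments. Each segment $B=\{p,\dots,q\}$ of the partition carries a probability measure $\mu_B$ on $B$-paths and numbers $a_B,b_B\geq0$. With $r_B:=1-a_B-b_B$, we require:
\begin{enumerate}[({I}1)]
\item each vertex of $V_{p-1}$ is non-adjacent to the first vertex of a $\mu_B$-random path with probability at most $a_B$, and each vertex of $V_{q+1}$ is non-adjacent to its last vertex with probability at most $b_B$;
\item $b_B+a_{B'}\leq1$ whenever $B'$ follows $B$ in $T$;
\item $0\leq r_B\leq y(B)$;
\item the mean weight of a $\mu_B$-random path is at most $-\rho\,(y(B)-r_B)$.
\end{enumerate}
These hold at the start, when the segments are the singletons $\{j\}$, with the uniform measure, $a_{\{j\}}=d_{j-1}$ and $b_{\{j\}}=d_j$.

\begin{claim}\label{cl:couple}
If $B'$ follows $B$, then $\mu_B$ and $\mu_{B'}$ can be coupled so that the two paths always join to form a $(B\cup B')$-path.
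\end{claim}
\begin{proof}
Let $\mathcal P$ and $\mathcal P'$ be non-empty sets of $B$-paths and $B'$-paths such that no member of $\mathcal P$ joins a member of $\mathcal P'$. By (I1) and (I2), $\mu_B(\mathcal P)+\mu_{B'}(\mathcal P')\leq b_B+a_{B'}\leq1$. The weighted form of Hall's theorem gives the coupling.
\end{proof}

\noindent We now repeat the following two operations.

\noindent\textbf{Merging.} If $b_B+a_{B'}=1$ for two consecutive segments, replace them by $B\cup B'$, with the measure from Claim~\ref{cl:couple} and the numbers $a_B$ and $b_{B'}$. Then $r_{B\cup B'}=r_B+r_{B'}$, and (I1)--(I4) persist.

\noindent\textbf{Trimming.} If no merging is possible and some $r_B$ is positive, let $z\in(0,r_B]$ be maximal such that (I2) survives dividing $a_B$ and $b_B$ by $1-z$. Note that $z\leq r_B\leq y(B)<1$. Remove mass $z$ from $\mu_B$, starting with the heaviest paths, and divide $\mu_B$, $a_B$ and $b_B$ by $1-z$. The new value of $r_B$ is $r'=(r_B-z)/(1-z)$, and (I1)--(I3) persist.

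To check (I4) after trimming, take $u,w$ attaining $c(B)$. By (I1), the paths whose ends are adjacent to $u$ and $w$ have mass at least $r_B\geq z$, and each has weight at least $c(B)$. Hence all the removed mass has weight at least $c(B)\geq\rho(1-y(B))$. The new mean weight is therefore at most
\[
\frac{-\rho(y(B)-r_B)-z\rho(1-y(B))}{1-z}=-\rho\,(y(B)-r').
\]

Every trimming either makes $r_B$ zero or is followed by a merging, so the process stops. At that point all $r_B$ are zero. Joining the couplings from Claim~\ref{cl:couple} gives a random $T$-path of mean weight at most $-\rho\,y(T)$, as required.
\end{proof}

\subsection{Proof of the stability theorem}\label{sec:stab}
We first treat graphs with no transversal cycle at all. The argument resembles the propagation of overlapping neighbourhoods in~\cite[Section~2.2]{FMR}.

\begin{lemma}\label{lem:twist}
Consider a sequence of $(k,n)$-graphs with $\delta^*\geq(1-D-o(1))n$. Suppose there are sets $L_j\subseteq V_j$ of size $2Dn+o(n)$ whose union contains no transversal cycle. Then there is a twisted barrier.
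\end{lemma}
\begin{proof}
We work inside $\bigcup_jL_j$. For $v\in L_j$, let $N^\pm(v)$ be its neighbourhood in $L_{j\pm1}$, which has size at least $Dn-o(n)$. If a long path runs from $u$ to $v$ and omits $L_j$, then $N^+(v)$ and $N^-(u)$ are disjoint subsets of $L_j$. So both have size $Dn+o(n)$, and
\begin{equation}\label{eq:compl}
N^+(v)\approx L_j\setminus N^-(u).
\end{equation}
Two vertices $v,v'\in N^+(w)$ are the last vertices of long paths that agree everywhere else. Hence~\eqref{eq:compl} gives $N^+(v)\approx N^+(v')$.

We build a walk $w_0,w_1,\dots,w_{4k}$ with $w_t\in L_t$, writing $X_t:=N^+(w_{t-1})$. Choose $w_0$ and $w_1\in X_1$ arbitrarily. Once $w_t\in X_t$ has been chosen, we have
\begin{equation}\label{eq:next}
N^+(v)\approx N^+(w_t)=X_{t+1}\qquad\text{for every }v\in X_t.
\end{equation}
By averaging, some $w_{t+1}\in X_{t+1}$ is adjacent to all but $o(n)$ vertices of $X_t$. For this choice $N^-(w_{t+1})\approx X_t$.

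Applying~\eqref{eq:compl} to the path $w_{t+1}\dots w_{t+k-1}$ gives $X_{t+k}\approx L_t\setminus X_t$, and so $X_{t+2k}\approx X_t$. By~\eqref{eq:next}, $e(X_t,X_{t+k+1})=o(n^2)$. After deleting their $o(n)$ overlaps, the sets $X_1,\dots,X_{2k}$ form a twisted barrier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We pass to subsequences freely. Let $f$ satisfy~\eqref{eq:farkas}, and fix an integer $d=Dn+o(n)$ with $\delta^*\geq n-d$. Order each part by weight. Let $Y_j$ consist of the $2d$ lightest vertices of $V_j$, and let $\theta_j$ be the weight of the next vertex.

Any two vertices of $V_{j-1}\cup V_{j+1}$ have a common neighbour in $V_j$ of weight at most $\theta_j$. Also, the bipartite graph between $Y_j$ and $Y_{j+1}$ has minimum degree at least $d$, so it has a perfect matching. Let $\pi$ send each vertex of $Y_j$ to its partner in $Y_{j+1}$, for all $j$. We call $v,\pi v,\dots,\pi^{k-2}v$ a \emph{$\pi$-path}.

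\begin{claim}\label{cl:norm}
After shifting $f$ on each part and rescaling, $f$ has mean $0$ on each $Y_j$, every transversal cycle has weight greater than $1$, and $\theta_j=1+o(1)$ for all $j$.
\end{claim}
\begin{proof}
Let $\mu_j$ be the mean of $f$ on $Y_j$, and set $g_j:=\theta_j-\mu_j\geq0$ and $M:=-\sum_j\mu_j$. Since $f$ has mean $0$ on $V_j$, we have $\mu_j+(1-2d/n)g_j\leq0$. Thus $M\geq(\frac1k+o(1))\sum_jg_j$.

Some $\pi$-path omitting $V_j$ has weight at most $\sum_{i\neq j}\mu_i$. Closing it shows that $\theta_j+\sum_{i\neq j}\mu_i>0$, that is, $g_j>M$. The two inequalities imply $M>0$ and $g_j=(1+o(1))M$ for all $j$. Now replace $f$ by $(f-\mu_j)/M$ on $V_j$.
\end{proof}

\noindent It follows that every long path has weight at least $-o(1)$. In particular $f$ is bounded on $\bigcup_jY_j$. The $\pi$-paths starting in $Y_j$ have mean weight $0$, so all but $o(n)$ of them have weight $o(1)$. Call these \emph{tight}. Call $v\in Y_j$ \emph{good} if the $\pi$-paths starting at $v$, starting at $\pi v$ and ending at $v$ are all tight. All but $o(n)$ vertices of $Y_j$ are good.

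Comparing two overlapping tight paths, and then replacing an end of a tight path by another vertex, we obtain for every good $v\in Y_j$ and every $u\in Y_j$:
\begin{gather}
f(\pi^{k-1}v)=f(v)+o(1),\label{eq:period}\\
f(u)\geq f(v)-o(1)\quad\text{if $u$ is adjacent to $\pi v$ or to $\pi^{-1}v$.}\label{eq:swap}
\end{gather}

\begin{claim}\label{cl:two}
There is a constant $a\geq0$ such that $f=\pm a+o(1)$ on all but $o(n)$ vertices of each $Y_j$. If $a>0$, each sign occurs $d+o(n)$ times in $Y_j$.
\end{claim}
\begin{proof}
Let $v$ and $u$ be a heaviest and a lightest good vertex of $Y_j$. We may assume that their weights converge. The vertex $\pi v$ has at least $d$ neighbours in $Y_j$. So by~\eqref{eq:swap}, at least $d-o(n)$ good vertices have weight $f(v)+o(1)$. Likewise $u$ has at least $d$ neighbours in $Y_{j+1}$, and applying~\eqref{eq:swap} to their preimages under $\pi$ gives $d-o(n)$ good vertices of weight $f(u)+o(1)$.

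Since $|Y_j|=2d$ and $f$ is bounded with mean $0$ on $Y_j$, the claim holds for $Y_j$ with some constant $a_j$. By~\eqref{eq:period}, $a_j=a_{j-1}$ for all $j$.
\end{proof}

\noindent If $a=0$, the sets $L_j:=\{v\in Y_j: f(v)\leq1/k\}$ satisfy the hypotheses of Lemma~\ref{lem:twist}, and we are done. So assume that $a>0$. Let $S_j$ and $U_j$ be the sets of good vertices of $Y_j$ of weight $-a+o(1)$ and $a+o(1)$ respectively.

\begin{claim}\label{cl:odd}
The integer $k$ is odd, and $e(S_j,S_{j+1})=o(n^2)$ for all $j$.
\end{claim}
\begin{proof}
By~\eqref{eq:swap} there are no edges between $S_j$ and $\pi U_j$. This accounts for almost all the non-neighbours of a vertex of $S_j$ in $V_{j+1}$, so each such vertex is adjacent to all but $o(n)$ vertices of $\pi S_j$.

Suppose $\pi S_j$ contains a vertex $v\in U_{j+1}$. Then $\pi^{-1}v\in S_j$ has no neighbour in $S_{j+1}$, again by~\eqref{eq:swap}, and hence $|\pi S_j\cap S_{j+1}|=o(n)$. Thus either $\pi S_j\approx S_{j+1}$ or $\pi S_j\approx U_{j+1}$. In other words, there are signs $\epsilon_j$ such that $f(\pi v)=\epsilon_jf(v)+o(1)$ for all but $o(n)$ vertices $v\in Y_j$.

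By~\eqref{eq:period}, any $k-1$ of these signs have product $1$, so they are all equal. They cannot all be $+1$, because almost all $\pi$-paths are tight. Hence they are all $-1$, and $k$ is odd. Moreover $\pi U_j\approx S_{j+1}$, which gives $e(S_j,S_{j+1})=o(n^2)$.
\end{proof}

\noindent Let $H_j:=V_j\setminus S_j$. Every vertex of $H_{j\pm1}$ has at least $h$ neighbours in $H_j$, for some integer $h=n/k-o(n)$. Let $\lambda$ be maximal such that some fractional matching inside $\bigcup_jH_j$ has total at least $\lambda n$ between each two consecutive parts. If $\limsup\lambda>1/k$, we have a fractional odd barrier. So assume that $\lambda\leq1/k+o(1)$.

By linear programming duality, there are numbers $\lambda_j\geq0$ with sum $k$ and a function $g\geq0$ on $\bigcup_jH_j$ such that
\[
\sum_vg(v)\leq(1+o(1))n,\qquad g(u)+g(v)\geq\lambda_j\ \text{ for each edge $uv$ between $H_j$ and $H_{j+1}$.}
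\]
Let $\ell_j$ be the minimum of $g$ on $H_j$, and set $b_j:=\max\{\lambda_{j-1}-\ell_{j-1},\ \lambda_j-\ell_{j+1}\}$. Looking at the neighbourhoods of the minimisers, we see that $H_j$ contains $h$ vertices with $g\geq b_j$. Since $\sum_jb_j\geq k-\sum_j\ell_j$, we get
\[
(1+o(1))n\geq\sum_j\bigl(hb_j+(|H_j|-h)\ell_j\bigr)\geq kh+\sum_j(|H_j|-2h)\ell_j.
\]
Here $kh=n-o(n)$ and $|H_j|-2h=\frac{k-3}{2k}n+o(n)$. Therefore $\ell_j=o(1)$ for all $j$, and $\sum_j\max\{\lambda_{j-1},\lambda_j\}\leq k+o(1)$. This forces $\lambda_j=1+o(1)$ and $b_j=1+o(1)$ for all $j$.

The $kh$ vertices found above thus carry all but $o(n)$ of the sum of $g$. Consequently $S_j':=\{v\in H_j:g(v)<1/3\}$ has size $|H_j|-h+o(n)=Dn+o(n)$. There are no edges between $S_j'$ and $S_{j+1}'$. For $t\in\mathbb Z_{2k}$, put $X_t:=S_t$ if $t$ is even and $X_t:=S_t'$ if $t$ is odd. As $k$ is odd, these sets form a twisted barrier.
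\end{proof}

\subsection{Proof of the extremal theorem}\label{sec:ext}
\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Fix $\alpha:=1/(32k)$ and let $n$ be large. We call the sets of the barrier \emph{blocks}. The blocks \emph{opposite} to $X_t$ are $X_{t+k-1}$ and $X_{t+k+1}$, and those opposite to $S_j$ are $S_{j-1}$ and $S_{j+1}$. Simultaneously replace each block $B\subseteq V_j$ by the set of all vertices of $V_j$ that have at most $\alpha n$ neighbours in each block opposite to $B$. We keep the same names for the new blocks.

\begin{claim}\label{cl:clean}
The new blocks are pairwise disjoint, and each differs from the old one in $o(n)$ vertices. Moreover, for each block $B\subseteq V_j$:
\begin{enumerate}[(a)]
\item a vertex of $B$ has at most $2\alpha n$ neighbours in each opposite block, and in each of $V_{j\pm1}$ it has at most $2\alpha n$ non-neighbours outside that opposite block;
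\item a vertex of $V_j\setminus B$ has at least $\alpha n/2$ neighbours in some block opposite to $B$;
\item all but $o(n)$ vertices of $V_j\setminus B$ have at most $\alpha n$ non-neighbours in each block opposite to $B$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $B\subseteq V_j$ and $B'$ be opposite old blocks. As $e(B,B')=o(n^2)$, all but $o(n)$ vertices of $B$ stay in their block. A vertex of $B'$ has at most $Dn$ non-neighbours in $V_j$, and on average $Dn-o(n)$ of them lie in $B$. So there are only $o(n^2)$ non-edges between $B'$ and $V_j\setminus B$. Thus only $o(n)$ vertices join $B$, and (c) holds.

Parts (a) and (b) now follow from the definition and the degree condition. Finally, a vertex lying in two blocks would have $2Dn-2\alpha n-o(n)>Dn$ non-neighbours in one part, which is impossible.
\end{proof}

\noindent Let $O_j$ be the set of vertices of $V_j$ that lie in no block and have at most $\alpha n$ non-neighbours in every block in $V_{j\pm1}$. The $o(n)$ vertices lying in no block and in no $O_j$ are \emph{exceptional}. The pairs $(X_t,X_{t+1})$, $(X_t,O_{t\pm1})$ and $(S_j,O_{j\pm1})$ are \emph{nearly complete}: each vertex on either side misses at most $2\alpha n$ vertices on the other.

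All these sets have size at least $n/(2k)$. Hence a path can be completed greedily to a transversal cycle through a prescribed sequence of one or more sets, avoiding any $o(n)$ given vertices, provided that each new edge lies in a nearly complete pair.

We group the blocks into \emph{classes}. For a twisted barrier with $k$ odd there are two classes, given by the parity of $t$. Otherwise all the blocks form one class. Opposite blocks always lie in the same class. If the parts currently have size $n'$, the \emph{surplus} of a class $\mathcal B$ is the integer
\[
\sigma(\mathcal B):=\sum_{B\in\mathcal B}|B|-|\mathcal B|Dn'.
\]
Initially it is $o(n)$. A \emph{standard cycle} is one that runs through
\[
V_t\setminus(X_t\cup X_{t+k}),\,X_{t+1},\dots,X_{t+k-1}\qquad\text{or}\qquad V_j\setminus S_j,\,V_{j+1}\setminus S_{j+1},\,S_{j+2},O_{j+3},\dots,S_{j+k-1},
\]
according to the type of barrier. We say that it has type $t$ or $j$ respectively. Deleting a standard cycle changes no surplus.

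\begin{claim}\label{cl:balance}
We can delete $o(n)$ disjoint transversal cycles so that every surplus becomes zero and no exceptional vertex remains.
\end{claim}
\begin{proof}
Suppose that a class $\mathcal B$ has surplus $\sigma>0$. For $B\in\mathcal B$, each vertex of the opposite block in the next part has at least $|B|-Dn$ neighbours in $B$. So there are at least $\sigma n/4$ edges between opposite blocks of $\mathcal B$. By Claim~\ref{cl:clean}(a), each vertex lies in at most $4\alpha n$ of them. They therefore contain a matching of size at least $\sigma/(32\alpha)\geq\sigma$. Reserve $\sigma$ edges of such a matching for each class of positive surplus.

Complete a reserved edge between $X_t$ and $X_{t+k+1}$ through $X_{t+k+2},\dots,X_{t+2k-1}$. Complete a reserved edge between $S_j$ and $S_{j+1}$ through $O_{j+2},S_{j+3},\dots,O_{j+k-1}$. Deleting such a cycle lowers the surplus of its class by one and changes no other surplus.

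To raise a negative surplus by one in a twisted barrier, delete a cycle through
\[
O_t,\,X_{t+1},\,O_{t+2},\,X_{t+3},\dots,X_{t+k-1},
\]
where $X_{t+2}$ belongs to the class concerned. Such a cycle exists because $k\geq4$. In an odd barrier we have $k\geq5$, and every vertex of $V_j$ has at least $n/k-o(n)$ neighbours in each of $O_{j\pm1}$. So we can take a path through $O_j,\dots,O_{j+3}$ and complete it through $S_{j+4},O_{j+5},\dots,S_{j+k-1}$. Deleting this cycle raises the surplus by one. In this way we make every surplus zero.

It remains to cover each exceptional vertex $v\in V_j$ by a standard cycle. In an odd barrier, Claim~\ref{cl:clean}(b) lets us assume by symmetry that $v$ has at least $\alpha n/2$ neighbours in $S_{j-1}$. Choose one of these and a neighbour in $O_{j+1}$, and complete the cycle greedily.

In a twisted barrier, let $\Lambda^\pm$ be the set of $t\in\{j,j+k\}$ such that $v$ has at least $\alpha n/2$ neighbours in $X_{t\pm1}$. Both sets are non-empty by the degree condition, and their union is $\{j,j+k\}$ by Claim~\ref{cl:clean}(b). So there is $t\in\Lambda^+$ with $t+k\in\Lambda^-$. Choose neighbours of $v$ in $X_{t+1}$ and $X_{t+k-1}$, and join them through the $k-3\geq1$ blocks in between.
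\end{proof}

\noindent From now on all sets refer to the remaining graph, whose parts have size $n'=n-o(n)$. We tile it by standard cycles.

\noindent\textbf{Case 1: a twisted barrier.} We need integers $m_t=\frac n{2k}+o(n)$, $t\in\mathbb Z_{2k}$, such that
\begin{equation}\label{eq:types}
m_{t-1}+m_{t-2}+\dots+m_{t-k+1}=|X_t|\qquad\text{for all }t.
\end{equation}
In the ring $\mathbb Z[u]/(u^{2k}-1)$, set $x:=\sum_t|X_t|u^t$ and $p:=u+\dots+u^{k-1}$. Then~\eqref{eq:types} says that $x=p\sum_tm_tu^t$.

Modulo $p$ we have $u^{k-1}\equiv1$, and hence $u^2\equiv1$. If $k$ is even, then also $u\equiv1$, and the surplus being zero gives $x\equiv(k-1)n'\equiv n'p\equiv0$. If $k$ is odd, the two surpluses being zero give $x\equiv\frac{k-1}2n'(1+u)\equiv n'p\equiv0$. So $x$ lies in the ideal $(p)$.

The element $x-p\lfloor\frac n{2k}\rfloor\sum_tu^t$ also lies in $(p)$, and its coefficients are $o(n)$. Since $(p)$ is a free abelian group, multiplication by $p$ has a fixed $\mathbb Z$-linear right inverse on it. This gives a solution of~\eqref{eq:types} of the required size.

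Summing~\eqref{eq:types} yields $\sum_tm_t=n'$, and it follows that $m_j+m_{j+k}=|O_j|$. We can therefore partition the remaining vertices into $2k$ groups, where group $t$ takes $m_t$ vertices from each of $O_t,X_{t+1},\dots,X_{t+k-1}$. As $2\alpha n\leq m_t/4$, each group has a factor by Proposition~\ref{prop:easy}.

\noindent\textbf{Case 2: an odd barrier.} Set $m_j:=n'-|S_j|-|S_{j+1}|=n/k+o(n)$. Since $\sum_j|S_j|=\frac{k-1}2n'$, we have
\[
\sum_jm_j=n'\qquad\text{and}\qquad m_{i-2}+m_{i-4}+\dots+m_{i-k+1}=|S_i|\quad\text{for all }i.
\]
So taking $m_j$ standard cycles of type $j$ for each $j$ requires exactly $|S_i|$ vertices of $S_i$ and $|O_i|$ vertices of $O_i$.

All but $o(n)$ edges of the matching in the barrier still lie inside $\bigcup_jO_j$. Choose $m_j$ of them between $O_j$ and $O_{j+1}$ for each $j$. Distribute the other vertices so that group $j$ consists of these $m_j$ edges and $m_j$ vertices from each of $S_{j+2},O_{j+3},\dots,S_{j+k-1}$. After contracting the chosen edges, each group has a factor by Proposition~\ref{prop:easy}. This completes the proof.
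\end{proof}

\section{Concluding remarks}\label{sec:end}
Our proof of Theorem~\ref{thm:exact} relies on the regularity lemma, and so says nothing about small $n$. By contrast, Theorem~\ref{thm:frac} holds for every $n$.

\begin{problem}
Decide whether Theorem~\ref{thm:exact} holds for all $n$.
\end{problem}

\noindent Theorem~\ref{thm:average} is only asymptotic. The exceptional graph in~\cite{MM} shows that its error term cannot simply be deleted when $k=3$, but we know of no such obstacle for longer cycles.

\begin{question}
Let $k\geq4$ and let $n$ be large. Must a $(k,n)$-graph $G$ with $\delta^*(G)\geq n/2$ and $\sum_i\delta_i(G)\geq\frac{k+1}2n$ have a factor?
\end{question}

Finally, Construction~\ref{con:twist} shows that the bound on $\sum_i\delta_i(G)$ is tight when the degrees are equal, but a smaller sum may suffice when they are not. Call $(\gamma_1,\dots,\gamma_k)$ \emph{forcing} if, for all large $n$, every $(k,n)$-graph with $\delta_i(G)\geq\gamma_in$ for all $i$ has a factor.

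\begin{problem}
Describe the closure of the set of forcing vectors.
\end{problem}

\end{document}
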